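\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ci}{\mathcal I_\chi}
\newcommand{\cm}{\mathcal M}
\newcommand{\cl}{\mathcal L}
\newcommand{\crr}{\mathcal R}
\newcommand{\ct}{\mathcal T}
\newcommand{\cp}{\mathcal P}
\newcommand{\cb}{\mathcal B}
\newcommand{\ch}{\mathcal H}
\newcommand{\cx}{\mathcal X}
\newcommand{\Zt}{\widetilde Z}
\newcommand{\Sf}{\mathfrak S_4}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
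\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp thresholds for the 1d stochastic Schr\"odinger product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic Schr\"odinger equation, fractional noise, random operators}

\begin{document}

\begin{abstract}
Consider the equation $(\imath\partial_t-\partial_x^2)u=|u|^2+\dot B$ on the circle, with a noise that is white in space and fractional of index $H$ in time. Deya found necessary conditions for the convergence of the renormalized tree and of the random product operator that appear in its first-order expansion. We obtain necessary and sufficient conditions, endpoints included, in both of his scales of spaces, for the operator norm itself as well as for the kernel quantities he used in its place.

The tree and the product converge in a common Bourgain space exactly when $H>\frac58$. In the second scale they do so for every $H>\frac12$, the earlier barrier $\frac9{16}$ being the exact threshold of the kernel criterion only. For $H=\frac12$ they do so in no normed space of distributions. Finally, when the mirror product is also taken into account, the first-order strategy fails in every such space for all $H\le\frac34$, and this range is optimal.
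\end{abstract}

\maketitle

\section{Presentation of the problem}

This paper is concerned with the first-order approach to the equation
\begin{equation}\label{nls}
(\imath\partial_t-\partial_x^2)u=|u|^2+\dot B,\qquad u(0,\cdot)=0,\qquad t\in\R,\ x\in\T .
\end{equation}
Here $\dot B(t,x)=\sum_{k\in\Z}\dot\beta^{(k)}_te^{\imath kx}$, and the $\dot\beta^{(k)}$ are independent real fractional noises of index $H\in[\frac12,1)$:
\begin{equation}\label{noise}
\E\Big|\int f\,d\beta^{(k)}\Big|^2=\frac1{2\pi}\int_\R|\widehat f(\xi)|^2\,|\xi|^{-\ga}\,d\xi,\qquad \ga:=2H-1 .
\end{equation}
Up to a constant factor and a relabelling of the modes, this is the noise studied by Deya in \cite{D}. The linear solution is square integrable only when $H>\frac34$, so the singular range is $0\le\ga\le\frac12$.

\begin{notation}
We write $z_k$ for the Fourier coefficients in space, $\widehat f(\la)=\int e^{-\imath\la t}f(t)\,dt$ for the Fourier transform in time, and $\ch^a$ for the Sobolev space of order $a$ on $\R$. The function $\chi:\R\to[0,1]$ is smooth, even, equal to $1$ on $[-1,1]$ and supported in $[-\frac32,\frac32]$, and
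$$\ci f(t):=-\imath\chi(t)\int_0^t\chi(s)f(s)\,ds .$$
The two scales of \cite{D} are the Bourgain spaces $Z^{c,b}$ and the larger spaces $\Zt^{c,b}=Z^{c,0}\cap Z^{0,b}$. If $E$ is one of them, then
$$\|z\|_E^2=\sum_k\int w(k,\la)^2|\widehat{z_k}(\la)|^2d\la,\qquad
w(k,\la)^2=\begin{cases}\jb k^{2c}\jb\la^{2b}&\text{if }E=Z^{c,b},\\ \jb k^{2c}+\jb\la^{2b}&\text{if }E=\Zt^{c,b}.\end{cases}$$
We abbreviate $\|z\|_a:=\|z\|_{Z^{0,a}}$.
\end{notation}

\subsection{The first-order strategy}

After conjugation by $e^{\imath t\partial_x^2}$, the localized linear solution and its approximation are
$$\psi_k:=\ci\big(e^{-\imath k^2\cdot}\dot\beta^{(k)}\big),\qquad \psi^{(n)}_k:=\mathbf 1_{\{\jb k\le2^n\}}\psi_k,$$
and the nonlinearity becomes $\cm(v,v)$, where
$$\cm(f,g)_k(t):=\sum_{j\in\Z}e^{2\imath kjt}f_{k+j}(t)\overline{g_j(t)} .$$
Let $\cm^\sharp$ collect the terms with $kj\neq0$ and $\cm^\circ$ those with $kj=0$. The first-order strategy, which goes back to \cite{B96,DPD}, is to solve for the remainder $z=v-\psi^{(n)}$ by a fixed point argument, each term being controlled separately in one space $E$. Under the rules of \cite{D}, only the term quadratic in $\psi^{(n)}$ is renormalized. The equation is then
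\begin{equation}\label{rem}
z=\ci\cm(z,z)+\ct^{(n)}+\cl^{(n)}z+\crr^{(n)}z,
\end{equation}
where
$$\ct^{(n)}:=\ci\cm^\sharp(\psi^{(n)},\psi^{(n)}),\qquad \cl^{(n)}z:=\ci\cm(z,\psi^{(n)}),\qquad \crr^{(n)}z:=\ci\cm(\psi^{(n)},z).$$
We call these the \emph{tree}, the \emph{product} and the \emph{mirror product}. Since $\ct^{(n)}$ is centered, it coincides with the renormalized tree of \cite[Section 2.1]{D}. Replacing $\cm$ by $\cm^\circ$ or $\cm^\sharp$ defines $\cl^{\circ,(n)}$, $\cl^{\sharp,(n)}$ and $\crr^{\sharp,(n)}$.

With their original labels, the questions raised in \cite{D} are the following.

\smallskip\noindent
$\mathbf{(P1')}$ For which $E$ does $\ct^{(n)}$ converge in $E$?

\smallskip\noindent
$\mathbf{(P2)}$ For which $E$ does $\cl^{(n)}$ converge as an operator on $E$? The same question for $\cl^{\circ,(n)}$ is $\mathbf{(P2')}$.

\smallskip
The norm of $\cl^{\sharp,(n)}$ is not evaluated in \cite{D}. It is replaced there by a quantity built from the Fourier kernel $\mathcal K^{(n)}$ of this operator:
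$$\cp^{(n)}_E:=\sum_{p,p'}\iint\frac{d\la_1\,d\la_1'}{w(p,\la_1)^2w(p',\la_1')^2}\Big|\sum_k\int w(k,\la)^2\,\mathcal K^{(n)}_{kp}(\la,\la_1)\overline{\mathcal K^{(n)}_{kp'}(\la,\la_1')}\,d\la\Big|^2 .$$
In other words $\cp_E^{(n)}=\|\cl^{\sharp,(n)}\|_{\Sf}^4$, where $\|A\|_{\Sf}^4:=\|A^*A\|_{HS}^2$ defines the Schatten norm of order four on $E$.

\smallskip\noindent
$\mathbf{(P2'')}$, $\mathbf{(P2''')}$ For which $E=Z^{c,b}$, respectively $E=\Zt^{c,b}$, does $\cp^{(n)}_E$ converge?

\subsection{Earlier results and aim of the paper}

Deya proved that the tree diverges in $Z^{c,b}$ if $b+\frac c2\ge2H-\frac12$, that $\cl^{\circ,(n)}$ diverges if $c<\frac32-2H$, and that $\cp^{(n)}_{\Zt^{c,b}}$ diverges if $c\ge b-\frac14$, in each case in the sense of moments \cite[Propositions 2.2, 2.3 and 2.6]{D}. He also bounded the tree in $Z^{c,0}$ for $c<\frac12$ and in $Z^{0,b}$ for $b<2H-\frac12$. His conclusion is that the strategy fails in the scale $Z$ for $H\le\frac7{12}$, and that its kernel version fails in the scale $\Zt$ for $H\le\frac9{16}$. The positive results of Deya, Fukuizumi and Thomann \cite{DFT}, for a closely related noise, require $H>\frac58$. The interval $(\frac9{16},\frac58)$ is left open in \cite[Remark 2.10]{D}.

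Our aim is to answer each of the above questions by a necessary and sufficient condition, and then to decide what can be gained by leaving the two scales altogether.

\section{Main results}

We say that a sequence of random elements of a normed space \emph{converges} if it converges almost surely and in $L^q(\Omega)$ for every $q<\infty$. We say that it \emph{explodes} if its norm, which may be infinite, tends to $\infty$ almost surely. Operators are measured in the operator norm of $E$.

\subsection{Problems (P1$'$), (P2) and (P2$'$): the tree and the product operators}

\begin{theorem}\label{thm:main}
Let $\frac12<H\le\frac34$, $0\le c<1$ and $\frac12<b<1$. Each sequence in the following table converges if the corresponding condition holds, and explodes otherwise.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
 & $E=Z^{c,b}$ & $E=\Zt^{c,b}$\\ \hline
$\ct^{(n)}$, $\crr^{\sharp,(n)}$ & $b+c<2H-\frac12$ & $\max(b,c)<2H-\frac12$\\
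$\cl^{\circ,(n)}$ & $c>\frac32-2H$ & $c>\frac32-2H$\\
$\cl^{\sharp,(n)}$ & $2b+c<2H+\frac12$ & $c\le b<H+\frac14$\\
$\cl^{(n)}$ & $\frac32-2H<c<2H+\frac12-2b$ & $\frac32-2H<c\le b<H+\frac14$
\end{tabular}
\end{center}
\end{theorem}

\subsection{Problems (P2$''$) and (P2$'''$): the kernel quantities}

\begin{theorem}\label{thm:schatten}
Let $H,c,b$ be as in Theorem \ref{thm:main}. The sequence $\cp^{(n)}_E$ converges if
\begin{align*}
&2b+c<2H+\tfrac12,\quad b<\min\big(\tfrac34,H+\tfrac18\big)&&\text{for }E=Z^{c,b},\\
&c+\tfrac14<b<H+\tfrac14,\quad \max(4b-3,\,8b-8H-1)<c\big(4-\tfrac1b\big)&&\text{for }E=\Zt^{c,b},
\end{align*}
and it explodes otherwise.
\end{theorem}

The two theorems give the exact thresholds in $H$.

\begin{corollary}\label{cor}
Let $\frac12<H\le\frac34$, and let $(c,b)$ range over $[0,1)\times(\frac12,1)$.

\noindent$(i)$ There is a space $Z^{c,b}$ in which $\ct^{(n)}$ and $\cl^{(n)}$ converge if and only if $H>\frac58$. This remains true if $\cp_E^{(n)}$ is also required to converge.

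\noindent$(ii)$ There is a space $E=\Zt^{c,b}$ for which $\ct^{(n)}$, $\cl^{\circ,(n)}$ and $\cp^{(n)}_E$ converge if and only if $H>\frac9{16}$.

\noindent$(iii)$ Both $\ct^{(n)}$ and $\cl^{(n)}$ converge in $\Zt^{c,b}$ if and only if
\begin{equation}\label{region}
\tfrac32-2H<c\le b<2H-\tfrac12 .
\end{equation}
Such pairs $(c,b)$ exist for every $H>\frac12$.
\end{corollary}

\begin{proof}
In $(i)$ the conditions reduce to $\frac32-2H<c<2H-\frac12-b$. They can be met exactly when $\frac12<b<4H-2$, and the conditions of Theorem \ref{thm:schatten} then hold if $b$ is close to $\frac12$.

In $(ii)$ one needs $\frac32-2H<c<b-\frac14<2H-\frac34$, so $H>\frac9{16}$. Conversely, if $H>\frac9{16}$, take $c=\frac38$ and $b$ slightly larger than $\frac58$.

Item $(iii)$ follows from the table, since $2H-\frac12\le H+\frac14$. One may take $c=\frac12$ and any $b\in(\frac12,2H-\frac12)$.
\end{proof}

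Thus the value $\frac7{12}$ of \cite[Corollary 2.5]{D} improves to the optimal value $\frac58$. The value $\frac9{16}$ of \cite[Corollary 2.7]{D} is optimal for the kernel criterion, but it is not a threshold for the product itself.

\subsection{Arbitrary spaces}

Let $E$ be a deterministic seminormed space of sequences $z=(z_k)_{k\in\Z}$ of locally integrable functions of time. We call $E$ \emph{admissible} if, for some $T\in(0,1]$, the map $z\mapsto\int\vp(t)z_0(t)\,dt$ is continuous on $E$ for every $\vp\in C_c^\infty(0,T)$. This holds as soon as convergence in $E$ implies convergence in the sense of distributions on $(0,T)\times\T$.

The seminorm is set to $\infty$ outside $E$. To avoid measurability assumptions, we call a sequence \emph{bounded in probability} if it is dominated by a tight sequence of measurable functions of the noise.

\begin{theorem}\label{thm:any}
Let $E$ be an admissible space.

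\noindent$(i)$ If $H=\frac12$, no subsequence of $\|\ct^{(n)}\|_E+\|\cl^{(n)}\|_{E\to E}$ is bounded in probability.

\noindent$(ii)$ Let $\frac12\le H\le\frac34$, and assume that $E$ contains some $z$ whose mean $z_0$ is not almost everywhere zero on $(0,T)$. Then no subsequence of $\|\cl^{(n)}\|_{E\to E}+\|\crr^{(n)}\|_{E\to E}$ is bounded in probability.

\noindent$(iii)$ If $H>\frac34$ and $\frac12<b<H-\frac14$, then $\ct^{(n)}$, $\cl^{(n)}$ and $\crr^{(n)}$ converge in $Z^{0,b}$, and $\ci\cm$ is continuous on this space.
\end{theorem}

By item $(i)$ and Corollary \ref{cor}$(iii)$, \emph{problems $\mathbf{(P1')}$ and $\mathbf{(P2)}$ have a positive answer in a common admissible space if and only if $H>\frac12$.}

The assumption in $(ii)$ is no restriction for the study of \eqref{rem}. Indeed $E$ has to be stable under $z\mapsto\ci\cm(z,z)$, and the mean of $\ci\cm(z,z)$ at time $t\in[0,1]$ is $-\imath\int_0^t\sum_k|z_k|^2$. Hence \emph{the terms of \eqref{rem} can all be controlled in one admissible space if and only if $H>\frac34$.} This extends the negative conclusion of \cite{D} to the whole singular range and to all admissible spaces. In particular, the question of \cite[Remark 2.10]{D} has a negative answer.

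\begin{remark}
For $H>\frac12$, a single term is responsible for item $(ii)$. Since $\cm(\psi,z)_0=\overline{\cm(z,\psi)_0}$, Theorem \ref{thm:main} shows that $z\mapsto\crr^{(n)}(z-z_0)$ converges on $\Zt^{c,b}$ throughout the region \eqref{region}. Only $\ci(\overline{z_0}\,\psi^{(n)})$ is left. For random data on $\T^2$, Liu \cite[Remark 1.2]{Liu} had noticed that the mean of the remainder is an obstacle to his estimates.

It is reported in \cite{D}, on the basis of \cite{DFT}, that the strategy succeeds for $H>\frac58$. For the noise \eqref{noise}, Corollary \ref{cor} confirms this as far as $\mathbf{(P1')}$, $\mathbf{(P2')}$ and $\mathbf{(P2'')}$ are concerned, whereas Theorem \ref{thm:any} rules it out for the complete equation \eqref{rem}. The noise of \cite{DFT} is real-valued and is regularized differently, and we make no claim about that setting. Nor does Theorem \ref{thm:any} apply to spaces that depend on the noise, as in paracontrolled or random tensor methods \cite{DNY}.
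\end{remark}

Operator norms of this kind are often estimated by random matrix or random tensor arguments \cite{B96,DNY,Liu}. Our operator bounds are instead pathwise. We control the noise in a norm of Fourier--Lebesgue type, in the spirit of \cite{FOW}, and then use Bourgain's $L^4$ estimate \cite{B93} and Cauchy--Schwarz arguments like those of Kenig, Ponce and Vega \cite{KPV}.

Section \ref{sec:lin} contains the estimates on $\psi$. Theorem \ref{thm:main} is proved in Sections \ref{sec:conv} and \ref{sec:expl}, Theorem \ref{thm:schatten} in Section \ref{sec:sch}, and Theorem \ref{thm:any} in Section \ref{sec:any}.

\emph{In Sections \ref{sec:lin} to \ref{sec:sch} we fix $0<\ga\le\frac12$, $0\le c<1$ and $\frac12<b<1$. The number $\de>0$ is small enough in terms of these parameters, and $b_0:=\frac12+\de<b$.} Note that $2H-\frac12=\frac12+\ga$ and $\frac32-2H=\frac12-\ga$.

\section{Estimates on the linear solution}\label{sec:lin}

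\subsection{Classical tools}
We use the following three facts. First,
\begin{equation}\label{duh}
\|\ci F\|_{\ch^b}\lesssim\|F\|_{\ch^{b-1}},\qquad \|\ci F\|_{L^2}\lesssim\int\jb\la^{-1}|\widehat F(\la)|\,d\la .
\end{equation}
The first bound is in \cite[Lemma 2.1]{GTV}, and the second follows from $|\int_0^t\chi(s) e^{\imath\la s}ds|\lesssim\jb\la^{-1}$. Next, by \cite{B93} (see also \cite[Proposition 2.13]{Tao}),
\begin{equation}\label{L4}
\|e^{-\imath t\partial_x^2}z\|_{L^4(\R\times\T)}\lesssim\|z\|_{3/8}.
\end{equation}
Finally, if $\alpha\ge\alpha'\ge0$, $\alpha+\alpha'>1$ and $\alpha\ne1$, then the integral over $\R$ and the sum over $\Z$ of $\jb\cdot^{-\alpha}\jb{\cdot-y}^{-\alpha'}$ are $O(\jb y^{-\min(\alpha',\alpha+\alpha'-1)})$ \cite[Lemma 4.2]{GTV}. This last fact is used without further mention.

\subsection{Upper bounds}
The Fourier kernel of $\ci$ is $O(\jb\la^{-1}\jb{\la-\la'}^{-1})$. As in \cite[Section 3.1]{D}, this gives
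\begin{equation}\label{var}
\E|\widehat{\psi_m}(\la)|^2\lesssim\frac1{\jb\la^2}\int\frac{|\xi|^{-\ga}\,d\xi}{\jb{\la+m^2+\xi}^2}\lesssim\jb\la^{-2}\jb{\la+m^2}^{-\ga}.
\end{equation}
Define
$$\theta^\de_m(\la):=\jb m^{-\ga+\de}\jb\la^{-1+\de}+\big(\jb m^2+|\la|\big)^{-1+\de},$$
which is a decreasing function of $|\la|$.

\begin{lemma}\label{lem:theta}
For small $\de,\de'>0$, uniformly in $m\in\Z$ and $k,j\neq0$:

\noindent$(i)$ $\theta_m^\de\lesssim\jb\cdot^{-1+\de}$ and $\theta_m^\de*\jb\cdot^{-1+\de'}\lesssim\theta_m^{\de+\de'}$;

\noindent$(ii)$ $\sum_{j\ne0}\theta^\de_{k+j}(kj)^2\lesssim|k|^{-2-2\ga+4\de}$;

\noindent$(iii)$ $\theta^\de_j(kj)\lesssim|k|^{-b}|j|^{-1-\de}$.
\end{lemma}

\begin{proof}
The first bound in $(i)$ is clear. The second follows from
$$\int(a+|\mu|)^{-1+\de}|\la-\mu|^{-1+\de'}d\mu\lesssim(a+|\la|)^{-1+\de+\de'},$$
which reduces to $a=1$ by scaling.

In $(ii)$, the first part of $\theta$ contributes $|k|^{-2+2\de}\sum_{j\neq0}\jb{k+j}^{-2\ga+2\de}|j|^{-2+2\de}\lesssim|k|^{-2-2\ga+4\de}$. Since $(k+j)^2+|kj|\gtrsim k^2+j^2$, the second part contributes $O(|k|^{-3+4\de})$, and $2\ga\le1$.

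In $(iii)$, the two parts are bounded by $|k|^{-1+\de}|j|^{-1-\ga+2\de}$ and $|k|^{-b}|j|^{-2+b+2\de}$. It suffices that $3\de\le\min(\ga,1-b)$.
\end{proof}

For a sequence $\phi=(\phi_m)$ of functions of time, set
$$\|\phi\|_\cx:=\sup_m\mathcal N_m(\phi_m),\qquad \mathcal N_m(f):=\jb m^{\ga-3\de}\|f\|_{\ch^{b_0}}+\sup_\la\frac{|\widehat f(\la)|}{\theta_m^\de(\la)} .$$

\begin{lemma}\label{lem:X}
The sequence $\psi^{(n)}$ converges to $\psi$ in $\cx$.
\end{lemma}

\begin{proof}
It is enough to show that $\sum_m\E\,\mathcal N_m(\psi_m)^q<\infty$ for all large $q$. By \eqref{var},
$$\E\|\psi_m\|^2_{\ch^{b_0}}\lesssim\int\jb\la^{-1+2\de}\jb{\la+m^2}^{-\ga}d\la\lesssim\jb m^{4\de-2\ga}.$$
As $\psi_m$ is Gaussian, the first term of $\mathcal N_m(\psi_m)$ has $q$-th moment $O(\jb m^{-q\de})$.

Since $\psi_m$ is supported in $[-\frac32,\frac32]$, the function $\widehat{\psi_m}$ equals its convolution with a fixed Schwartz function. Moreover $\theta_m^\de(\mu)\lesssim\jb{\la-\mu}\theta_m^\de(\la)$. So the second term is at most $C\|\widehat{\psi_m}/\theta^\de_m\|_{L^q(\R)}$. Separating the cases $|\la|\le m^2/2$ and $|\la|>m^2/2$ in \eqref{var}, we find
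$$\big(\E|\widehat{\psi_m}(\la)|^2\big)^{1/2}\lesssim\theta^0_m(\la)\lesssim(\jb m\jb\la)^{-\de/2}\theta_m^\de(\la).$$
For large $q$, the $q$-th moment of the second term is therefore $O(\jb m^{-q\de/2})$.
\end{proof}

If $\|\phi\|_\cx\le1$, then \eqref{duh} and Lemma \ref{lem:theta}$(i)$ give
\begin{equation}\label{cons}
\|\ci(e^{\imath\la\cdot}\phi_m)\|_{L^2}+\|\ci(e^{\imath\la\cdot}\overline{\phi_m})\|_{L^2}\lesssim\theta_m^{2\de}(\la),\qquad
\big|\widehat{\phi_m\overline{\phi_j}}\big|\lesssim\min\big(\theta_m^{2\de},\theta_j^{2\de}\big).
\end{equation}

\subsection{A lower bound}

\begin{lemma}\label{lem:lln}
Let $\vp\ne0$ be a continuous complex function supported in $(0,1)$, and let $g_m:=\int\vp\,\psi_m\,dt$. Almost surely,
$$\sum_{N\le m\le2N}|g_m|^2\gtrsim N^{1-2\ga}\quad\text{for all large }N,\qquad\text{and hence}\qquad\sum_{m\ge1}m^{2\ga-1}|g_m|^2=\infty .$$
\end{lemma}

\begin{proof}
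With $\Phi(r):=\mathbf 1_{[0,1]}(r)\int_r^1\vp$, we have $g_m=-\imath\int\Phi(r)e^{-\imath m^2r}d\beta^{(m)}_r$. By \eqref{noise},
$$\E|g_m|^2=\frac1{2\pi}\int|\widehat\Phi(\xi)|^2|\xi-m^2|^{-\ga}d\xi\gtrsim m^{-2\ga}.$$
The variables $|g_m|^2/\E|g_m|^2$ are independent, with mean $1$ and variance at most $2$. The strong law of large numbers gives the result.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: convergence}\label{sec:conv}

\subsection{The tree}
For $kj\neq0$, put $X_{k,j}:=\ci(e^{2\imath kj\cdot}\psi_{k+j}\overline{\psi_j})$. For fixed $k$, the two-element sets $\{j,k+j\}$ are distinct. The terms $X_{k,j}e^{\imath kx}$ are therefore orthogonal in $L^2(\Omega;E)$. Moreover $\ct^{(n)}$ is an $E$-valued martingale in the second Wiener chaos. By martingale convergence and hypercontractivity, it converges as soon as $\sum_{k,j}\E\|X_{k,j}e^{\imath kx}\|_E^2<\infty$.

Peetre's inequality gives $\|e^{\imath\omega\cdot}F\|_{\ch^{b-1}}\lesssim\jb\omega^{b-1}\|F\|_{\ch^{1-b}}$, and $\ch^{b_0}\subset\ch^{1-b}$ is an algebra. If $s\ge0$ and $b+s<\frac12+\ga$, then \eqref{duh} and Lemma \ref{lem:X} yield
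$$\sum_{k,j}|k|^{2s}\,\E\|X_{k,j}\|^2_{\ch^b}\lesssim\sum_{k,j}|k|^{2s}|kj|^{2b-2}\big(\jb{k+j}\jb j\big)^{-2\ga+6\de}\lesssim\sum_{k\ne0}|k|^{2s+2b-2-2\ga+6\de}<\infty .$$
Here we used $2-2b+2\ga-6\de>1$ to sum in $j$. Taking $s=c$ settles the case of $Z^{c,b}$, and taking $s=0$ controls the $Z^{0,b}$ norm.

Next, \eqref{duh}, \eqref{cons} and Lemma \ref{lem:theta}$(i)$ give $\|X_{k,j}\|_{L^2}\lesssim\|\psi\|_\cx^2\,\theta_{k+j}^{3\de}(kj)$. By Lemma \ref{lem:theta}$(ii)$, the series $\sum_{k,j}|k|^{2c}\,\E\|X_{k,j}\|_{L^2}^2$ converges if $c<\frac12+\ga$. This settles the case of $\Zt^{c,b}$.

\subsection{The resonant product}
From now on $\phi$ has finitely many nonzero modes and $\|\phi\|_\cx\le1$. We write $\cl^\circ$, $\cl^\sharp$, $\crr^\sharp$ for the operators with $\phi$ in place of $\psi^{(n)}$. They are real-linear in $\phi$. By Lemma \ref{lem:X}, convergence thus follows from bounds that are uniform in $\phi$.

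We have $\cm^\circ(z,\phi)_k=z_k\overline{\phi_0}$ for $k\ne0$, and $\cm^\circ(z,\phi)_0=\sum_mz_m\overline{\phi_m}$. Since $\|\phi_m\|_\infty\lesssim\jb m^{-\ga+3\de}$,
$$\|\cl^\circ z\|_{Z^{c,b}}\lesssim\|\cm^\circ(z,\phi)\|_{Z^{c,0}}\lesssim\Big(\sum_m\jb m^{-2c-2\ga+6\de}\Big)^{1/2}\|z\|_{Z^{c,0}} .$$
If $c>\frac12-\ga$, this gives the required bound in both scales.

\subsection{The non-resonant products in Bourgain spaces}\label{sec:blocks}
We denote by $k$ the output frequency, by $p$ the frequency of $z$ and by $m$ that of $\phi$. Thus $(p,m)=(k+j,j)$ for $\cl^\sharp$, and $(p,m)=(j,k+j)$ for $\crr^\sharp$.

For dyadic $K\ge1$, write $k\sim K$ if $K\le\max(1,|k|)<2K$. Let $\cb z$ be the part of $\cm^\sharp(z,\phi)$, or of $\cm^\sharp(\phi,z)$, in which $k\sim K$, $m\sim M$ and $p\sim P$. Set
$$D:=\max(K,M,P),\qquad N:=\min(K,M),\qquad A_M:=M^{-\ga+3\de},$$
and let $L:=KM$ for $\cl^\sharp$ and $L:=KP$ for $\crr^\sharp$. On the block we have $|kj|\ge L$ and $\|\phi_m\|_{\ch^{b_0}}\lesssim A_M$. If the block is nonzero, two of the numbers $K,M,P$ are comparable to $D$. Any bound by a negative power of $D$ is summable over the blocks.

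\begin{lemma}\label{lem:block}
For $s\ge0$ and an absolute constant $C$,
\begin{align}
\|\cb z\|_0&\lesssim A_MN^{1/2}\big(\|z\|_0+K^{-1/2}\|z\|_{b_0}\big),\label{alpha}\\
\|\cb\|_{Z^{s,b}\to Z^{s,b-1}}&\lesssim D^{C\de}\,(K/P)^s\,M^{-\ga}N^{b-1/2}(M/L)^{1-b}.\label{block}
\end{align}
\end{lemma}

\begin{proof}
For $k\ne0$, we have $\sup_\la\sum_j\jb{\la/k-2j}^{-2b_0}\lesssim1$. By Plancherel and Cauchy--Schwarz,
$$\Big\|\sum_je^{2\imath kj\cdot}F_j\Big\|_{L^2}^2\lesssim\sum_j\int\jb{\mu/k}^{2b_0}|\widehat{F_j}(\mu)|^2d\mu\lesssim\sum_j\Big(\|F_j\|_{L^2}^2+|k|^{-1}\|F_j\|^2_{\ch^{b_0}}\Big).$$
Take $F_j=z_p\overline{\phi_m}$ or $F_j=\phi_m\overline{z_p}$. Multiplication by $\phi_m$ has norm $O(A_M)$ on $L^2$ and on $\ch^{b_0}$. Each $p$ occurs for $O(N)$ pairs $(k,j)$ of the block, so summing over $k$ gives \eqref{alpha}.

We next claim that
\begin{equation}\label{beta}
\|\cb z\|_{-b_0}\lesssim A_M(M/L)^{1/2}\|z\|_{b_0}.
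\end{equation}
By duality, we must estimate
$$\sum_{k,j}\int_{\la_1+2kj=\la_2+\la_3}|\widehat{f_{k+j}}(\la_1)|\,|\widehat{g_j}(\la_2)|\,|\widehat{h_k}(\la_3)|$$
over the block, where $f$ and $g$ are $z$ and $(\mathbf 1_{m\sim M}\phi_m)$ in some order. One of the $|\la_i|$ is at least $2L/3$. In that region insert the factor $(\jb{\la_i}/L)^{b_0}\gtrsim1$, drop the restrictions on the variables, and return to physical space. Put the $i$-th function in $L^2$ and the other two in $L^4$. By \eqref{L4}, the expression is at most $CL^{-b_0}\|f\|_{b_0}\|g\|_{b_0}\|h\|_{b_0}$. Since $\|(\mathbf 1_{m\sim M}\phi_m)\|_{b_0}\lesssim A_MM^{1/2}$, this proves \eqref{beta}.

Finally, $\|\cdot\|_{b-1}\le\|\cdot\|_0^{1-\vartheta}\|\cdot\|_{-b_0}^\vartheta$ with $\vartheta=(1-b)/b_0=2-2b+O(\de)$. Combining \eqref{alpha} and \eqref{beta} and inserting the spatial weights, we obtain \eqref{block}.
\end{proof}

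\begin{proposition}\label{prop:Z}
Let $s\in\{0,c\}$. The operator $\cl^\sharp$ is uniformly bounded on $Z^{s,b}$ if $2b+s<\frac32+\ga$, and $\crr^\sharp$ is uniformly bounded on $Z^{s,b}$ if $b+s<\frac12+\ga$. In both cases \eqref{block} is bounded by a negative power of $D$.
\end{proposition}

\begin{proof}
By \eqref{duh} it suffices to prove the last assertion, and we may ignore the factor $D^{C\de}$. For $\cl^\sharp$, we use $K/P\lesssim N$ to bound \eqref{block} by
$$M^{-\ga}K^{b-1}N^{b+s-1/2}\lesssim D^{-\ga}+D^{b-1}+D^{2b+s-3/2-\ga}.$$
For $\crr^\sharp$, suppose first that $K$ is comparable to $D$. Then \eqref{block} is bounded by
$$M^{1/2-\ga}K^{s+b-1}P^{b-1-s}\lesssim D^{b+s-1/2-\ga}.$$
Otherwise $M$ and $P$ are comparable to $D$, and it is bounded by $D^{-\ga}K^{2b-3/2}\le D^{b-1/2-\ga}$. All these exponents are negative.
\end{proof}

\subsection{Smoothing in space}

\begin{proposition}\label{prop:smooth}
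The operator $\cl^\sharp$ is uniformly bounded from $Z^{0,b}$ to $Z^{b,0}$. If $c<\frac12+\ga$, the operator $\crr^\sharp$ is uniformly bounded from $Z^{0,b}$ to $Z^{c,0}$.
\end{proposition}

\begin{proof}
By Fourier inversion and \eqref{cons}, the $L^2$ norm of the $k$-th mode of the output is at most a constant times
$$\sum_{j\ne0}\int|\widehat{z_p}(\la)|\,\theta_m^{2\de}(\la\pm2kj)\,d\la=U_k+V_k .$$
Here the sign is $+$ for $\cl^\sharp$ and $-$ for $\crr^\sharp$. The term $U_k$ corresponds to $|\la|\le|kj|$, and $V_k$ to $|\la|>|kj|$.

\smallskip\noindent\emph{Estimate for $U$.} Since $\|\widehat{z_p}\|_{L^1}\lesssim\|z_p\|_{\ch^b}$, we have $U_k\lesssim\sum_j\theta_m^{2\de}(kj)\|z_p\|_{\ch^b}$. For $\cl^\sharp$, Lemma \ref{lem:theta}$(iii)$ and Young's inequality give $\sum_k|k|^{2b}U_k^2\lesssim\|z\|_b^2$. For $\crr^\sharp$, Lemma \ref{lem:theta}$(ii)$ and Cauchy--Schwarz give $U_k^2\lesssim|k|^{-2-2\ga+8\de}\|z\|_b^2$, which is summable against $|k|^{2c}$.

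\smallskip\noindent\emph{Estimate for $V$.} Introduce the weight
$$\rho_m(\mu):=\jb m^{-6\de}\jb\mu^{-1+5\de}+\jb m^{-1-\de}.$$
Comparing each part of $\theta_m^{2\de}$ with the corresponding part of $\rho_m$, we get
$$\int\frac{\theta^{2\de}_m(\mu)^2}{\rho_m(\mu)}\,d\mu\lesssim\jb m^{-2\ga+10\de}+\jb m^{-1+9\de}\lesssim\jb m^{-2\ga+10\de}.$$
By Cauchy--Schwarz, $V_k^2\lesssim W_ka_k$, where
$$W_k:=\sum_{j\ne0}|kj|^{-2b}\jb m^{-2\ga+10\de},\qquad a_k:=\sum_{j\ne0}\int\jb\la^{2b}|\widehat{z_p}(\la)|^2\rho_m(\la\pm2kj)\,d\la .$$
For fixed $p$, the pairs $(k,j)$ are parametrized by $m$. The integer $2kj$ equals $2m(p-m)$ for $\cl^\sharp$, and it equals $2p(m-p)$ with $p\ne0$ for $\crr^\sharp$. In both cases it takes each value at most twice. Since $6\de+(1-5\de)>1$, H\"older's inequality gives $\sum_m\rho_m(\la\pm2kj)\lesssim1$, uniformly in $p$ and $\la$. Hence $\sum_ka_k\lesssim\|z\|_b^2$.

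Finally, $W_k\lesssim|k|^{-2b}$ for $\cl^\sharp$, and $W_k\lesssim|k|^{-2b-2\ga+10\de}\le|k|^{-2c}$ for $\crr^\sharp$.
\end{proof}

Proposition \ref{prop:Z} with $s=c$ gives the convergence of $\cl^{\sharp,(n)}$ and $\crr^{\sharp,(n)}$ on $Z^{c,b}$ under the stated conditions. With $s=0$, and combined with Proposition \ref{prop:smooth}, it gives their convergence on $\Zt^{c,b}$. The last line of the table follows from $\cl^{(n)}=\cl^{\circ,(n)}+\cl^{\sharp,(n)}$.

\section{Proof of Theorem \ref{thm:main}: explosion}\label{sec:expl}

Let $s:=c$ if $E=Z^{c,b}$, and $s:=0$ if $E=\Zt^{c,b}$. In both cases $w(k,\la)\ge\jb k^s\jb\la^b$. Fix a real nonzero $\vp\in C^\infty_c(0,1)$, and let $g_m$ be as in Lemma \ref{lem:lln}.

On $(0,1)$ we have $F=\imath\partial_t\ci F$. Also $\|\partial_t(e^{-\imath\omega\cdot}\vp)\|_{\ch^{-a}}\lesssim\jb\omega^{1-a}$ for $a\in\{0,b\}$. By duality, for any real numbers $\omega_k$,
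\begin{equation}\label{test}
\|\ci F\|_E^2\gtrsim\sum_k\frac{w(k,\omega_k)^2}{\jb{\omega_k}^2}\Big|\int e^{-\imath\omega_kt}\vp(t)F_k(t)\,dt\Big|^2 .
\end{equation}
As inputs we use the functions $e_{p,\la}(t,x):=\chi(t)e^{\imath\la t+\imath px}$, with $(p,\la)\in\Z^2$. Since $\widehat\chi$ decays rapidly and $w(p,\la+\mu)\lesssim\jb\mu w(p,\la)$,
\begin{equation}\label{synth}
\Big\|\sum a_{p,\la}e_{p,\la}\Big\|_E^2\lesssim\sum w(p,\la)^2|a_{p,\la}|^2 .
\end{equation}
By \eqref{test}, with $k=p-m$,
\begin{equation}\label{column}
\|\cl^{\sharp,(n)}e_{p,\la}\|_E^2\gtrsim\sum_{1\le m<2^n,\ m\ne p}\frac{w(k,\la+2km)^2}{\jb{\la+2km}^2}\,|g_m|^2 .
\end{equation}

\subsection{The product}
Suppose that $c\le\frac12-\ga$. Let $z=\sum_{1\le m<2^n}m^{-2c}g_me_{m,0}$ and $G_n=\sum_{1\le m<2^n}m^{-2c}|g_m|^2$. Then $\|z\|_E^2\lesssim G_n$ and $\int\vp\,\cm(z,\psi^{(n)})_0\,dt=G_n$. By \eqref{test}, the norm of $\cl^{\circ,(n)}$ is at least a constant times $G_n^{1/2}$. This tends to infinity by Lemma \ref{lem:lln}.

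Suppose that $2b+s\ge\frac32+\ga$. By \eqref{column} and Lemma \ref{lem:lln},
$$\|\cl^{\sharp,(n)}e_{0,0}\|_E^2\gtrsim\sum_{1\le m<2^n}m^{2s+4b-4}|g_m|^2\longrightarrow\infty .$$

Suppose that $E=\Zt^{c,b}$ and $c>b$. Let $z=\sum_{1\le m<2^n}g_me_{k+m,-2km}$ and $G_n'=\sum_{1\le m<2^n}|g_m|^2$. If $k$ is large enough in terms of $n$, then \eqref{synth} gives $\|z\|_E^2\lesssim k^{2c}G_n'$, with a constant independent of $n$. On the other hand $\cm^\sharp(z,\psi^{(n)})_k=\chi\sum_mg_m\overline{\psi_m}$. So \eqref{test} with $\omega_k=0$ gives $\|\cl^{\sharp,(n)}z\|_E\gtrsim k^cG_n'$. The operator norm is therefore at least a constant times $(G_n')^{1/2}$, which tends to infinity because $\ga\le\frac12$.

In these three tests, $\cl^{(n)}z$ agrees with $\cl^{\circ,(n)}z$ or $\cl^{\sharp,(n)}z$ on the output modes that were used. Hence $\cl^{(n)}$ explodes as well.

\subsection{The mirror product and the tree}
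If the condition in the first line of the table fails, then $w(k,2k)^2k^{-2}\gtrsim k^{2\ga-1}$ for $k\ge1$. Taking $\omega_k=2k$ in \eqref{test}, we obtain
$$\|\crr^{\sharp,(n)}e_{1,0}\|_E^2\gtrsim\sum_{1\le k\le2^n-2}k^{2\ga-1}|g_{k+1}|^2\longrightarrow\infty .$$
For the tree, we isolate the term $j=1$ and obtain in the same way
$$\|\ct^{(n)}\|_E^2\gtrsim\sum_{1\le k\le2^n-2}k^{2\ga-1}\Big|\int\vp\,\overline{\psi_1}\,\psi_{k+1}\,dt+r_k^{(n)}\Big|^2,\qquad r_k^{(n)}:=\sum_{j\ne0,1}\int e^{2\imath k(j-1)t}\vp\,\psi^{(n)}_{k+j}\overline{\psi^{(n)}_j}\,dt .$$
In the last sum $2|j-1|\ge|j|$. By \eqref{cons} and Lemma \ref{lem:theta},
$$|r^{(n)}_k|\lesssim\|\psi\|_\cx^2\sum_{j\ne0}\theta_j^{3\de}(kj)\lesssim\|\psi\|^2_\cx\,k^{-b}.$$
So $\sum_kk^{2\ga-1}|r_k^{(n)}|^2$ is almost surely bounded in $n$. The function $\vp\overline{\psi_1}$ is almost surely nonzero, and it is independent of $(\psi_m)_{m\ge2}$. Conditionally on $\psi_1$, Lemma \ref{lem:lln} shows that the series of the main terms diverges. Thus $\ct^{(n)}$ explodes, and Theorem \ref{thm:main} is proved. \qed

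\section{Proof of Theorem \ref{thm:schatten}}\label{sec:sch}

We keep the notation of Section \ref{sec:expl}. Set $\kappa:=0$ if $E=Z^{c,b}$, and $\kappa:=c(4-\frac1b)$ if $E=\Zt^{c,b}$. The conditions of the theorem read
\begin{equation}\label{conds}
2b+s<\tfrac32+\ga,\qquad \max(4b-3,\ 8b-5-4\ga)<\kappa,\qquad\text{and}\quad c<b-\tfrac14\ \text{ if }E=\Zt^{c,b}.
\end{equation}

\subsection{Convergence}
Assume \eqref{conds}. By Lemma \ref{lem:X}, it suffices to bound $\|\cl^\sharp\|_{\Sf}$ uniformly for $\|\phi\|_\cx\le1$. We cut the operator into pieces and apply to each piece the inequality
\begin{equation}\label{interp}
\|A\|_{\Sf}^4\le\|A\|_{op}^2\|A\|_{HS}^2 .
\end{equation}
Regard a block $\cb$ of $\cm^\sharp(\cdot,\phi)$, as defined in Section \ref{sec:blocks}, as an operator from $E$ to $Z^{s,b-1}$. It involves $O(\nu)$ pairs $(k,m)$, where $\nu:=K\min(M,P)$. Up to a constant, its Fourier kernel is $\overline{\widehat{\phi_m}(\mu)}$ with $\mu=\la_1+2km-\la$, where $\la_1$ and $\la$ are the input and output time frequencies. Write $\cb=\cb'+\cb''$ according to whether $|\la|\le L$ or $|\la|>L$.

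\smallskip\noindent\emph{Estimate for $\cb'$.} Here $|\la_1|\ge L/2$ or $|\mu|\ge L/2$. Treating the two cases in turn, we get
$$\iint_{|\la|\le L}\jb\la^{2b-2}\jb{\la_1}^{-2b}|\widehat{\phi_m}(\mu)|^2\,d\la\,d\la_1\lesssim L^{-2b}L^{2b-1}\|\phi_m\|_{L^2}^2+L^{-1}\|\phi_m\|_{\ch^{b_0}}^2\lesssim L^{-1}A_M^2 .$$
Thus $\|\cb'\|_{HS}^2\lesssim(K/P)^{2s}\min(1,P/M)A_M^2$. This is $O(D^{6\de})$. The claim is clear if $K\lesssim P$. Otherwise $K$ and $M$ are comparable, and we use $2s-1<2\ga$, which follows from \eqref{conds}. By \eqref{interp} and Proposition \ref{prop:Z}, $\|\cb'\|_{\Sf}$ is bounded by a negative power of $D$.

\smallskip\noindent\emph{Estimate for $\cb''$.} For dyadic $\Lambda$, let $\cb''_\Lambda$ be the part with $\la_1\sim\Lambda$. Put $Q:=K^{2s}L^{2b-2}A_M^2$. From \eqref{alpha} and from the kernel, respectively,
$$\|\cb''_\Lambda\|_{op}^2\lesssim\frac{QN(1+K^{-1}\Lambda^{1+2\de})}{w(P,\Lambda)^2},\qquad\|\cb''_\Lambda\|_{HS}^2\lesssim\frac{Q\,\nu\,\Lambda}{w(P,\Lambda)^2}.$$
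In both scales,
$$\sum_\Lambda\frac{\Lambda^{1/4}}{w(P,\Lambda)}\lesssim P^{-s-\kappa/4},\qquad\sum_\Lambda\frac{\Lambda^{(1+\de)/2}}{w(P,\Lambda)}\lesssim P^{-s}.$$
Applying \eqref{interp} and summing over $\Lambda$, we obtain
$$\|\cb''\|_{\Sf}^4\lesssim D^{12\de}\,(K/P)^{4s}(KM)^{4b-4}M^{-4\ga}N\nu\,\big(P^{-\kappa}+K^{-1}\big).$$
Two of $K,M,P$ are comparable to $D$, and the right-hand side is comparable to a sum of two monomials in the third. It is therefore enough to consider the cases where the third equals $1$ or $D$. Apart from the factor $D^{12\de}$, the bounds are
$$\begin{array}{ll}
D^{4b-3}(D^{-\kappa}+D^{-1})\quad\text{if }M=1,\qquad& D^{4b-3-4\ga}\quad\text{if }K=1,\\[3pt]
D^{8b+4s-6-4\ga}\quad\text{if }P=1,& D^{8b-5-4\ga}(D^{-\kappa}+D^{-1})\quad\text{if }K=M=P=D .
\end{array}$$
By \eqref{conds}, these are negative powers of $D$. Summing the blocks and using \eqref{duh}, we bound $\cl^\sharp$ in $\Sf$ as an operator from $E$ to $Z^{s,b}$. This completes the proof for $E=Z^{c,b}$.

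\smallskip\noindent\emph{The target space $Z^{c,0}$.} For $E=\Zt^{c,b}$ it remains to consider $\cl^\sharp:Z^{0,b}\to Z^{c,0}$. Let $\cl_K$ be its part with $k\sim K$. Proposition \ref{prop:smooth} gives $\|\cl_K\|_{op}\lesssim K^{c-b}$. By \eqref{cons},
$$\|\cl_K\|_{HS}^2\lesssim K^{2c}\sum_{k\sim K,\,k\neq0}\ \sum_{m\ne0}\int\jb\la^{-2b}\jb{\la+2km}^{-2+4\de}d\la\lesssim K^{2c+1-2b}.$$
Hence $\|\cl_K\|_{\Sf}\lesssim K^{c-b+1/4}$, which is summable.

\subsection{Explosion}
If the first condition in \eqref{conds} fails, the operator norm already explodes by Theorem \ref{thm:main}. For the other two, recall that $\|A\|_{\Sf}^4\ge\sum_i\|Af_i\|^4$ for any orthonormal basis $(f_i)$. Compose $\cl^{\sharp,(n)}$ with the map $a\mapsto\sum a_{p,\la}e_{p,\la}/w(p,\la)$, which is bounded from $\ell^2(\Z^2)$ to $E$ by \eqref{synth}. This gives
\begin{equation}\label{diag}
\cp^{(n)}_E\gtrsim\sum_{(p,\la)\in\Z^2}w(p,\la)^{-4}\,\|\cl^{\sharp,(n)}e_{p,\la}\|_E^4 .
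\end{equation}

Let $E=\Zt^{c,b}$ with $c\ge b-\frac14$. Keep the terms $(p,\la)=(k+1,-2k)$ in \eqref{diag}, and the term $m=1$ in \eqref{column}. Almost surely,
$$\cp^{(n)}_E\gtrsim|g_1|^4\sum_{k\ge1}\frac{k^{4c}}{k^{4c}+k^{4b}}=\infty .$$

We may now assume that $c<b$ when $E=\Zt^{c,b}$. Put $\Lambda_p:=p^{c/b}$ in that case, and $\Lambda_p:=1$ if $E=Z^{c,b}$. Keep the terms with $p\ge2$, $0\le\la\le\Lambda_p$ and $1\le m\le p/2$. Then $w(p,\la)\lesssim p^c$, and $\la+2km$ is comparable to $pm$. Since $\Lambda_p\,p^{4s-4c}=p^{-\kappa}$,
$$\liminf_{n\to\infty}\cp_E^{(n)}\gtrsim\sum_{p\ge2}p^{4b-4-\kappa}\Big(\sum_{1\le m\le p/2}m^{2b-2}|g_m|^2\Big)^2 .$$
By Lemma \ref{lem:lln}, the inner sum is at least a positive random multiple of $1+p^{2b-1-2\ga}$. The series therefore diverges if $\kappa\le\max(4b-3,\,8b-5-4\ga)$. \qed

\section{Proof of Theorem \ref{thm:any}}\label{sec:any}

Let $(Y_n)$ belong to a fixed finite sum of Wiener chaoses. By hypercontractivity and the Paley--Zygmund inequality, $\mathbb P(|Y_n|\ge\frac12\|Y_n\|_{L^2(\Omega)})$ is bounded below. So if $\|Y_n\|_{L^2(\Omega)}\to\infty$, then no subsequence of $(Y_n)$ is tight.

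Note also that, for $E$ admissible and $\vp\in C_c^\infty(0,T)$,
\begin{equation}\label{mean}
\Big|\int\vp\,F_0\,dt\Big|=\Big|\int\vp'\,(\ci F)_0\,dt\Big|\lesssim\|\ci F\|_E .
\end{equation}

\subsection{Proof of item $(i)$}
Here the $\beta^{(k)}$ are standard Brownian motions. Because $E$ does not depend on the noise, we may apply the product built from one copy of the noise to the tree built from another, whatever the coupling between the two.

Set $\widetilde\beta^{(k)}:=\beta^{(k+1)}$ for $k\ge1$. On an enlarged probability space, let the $\widetilde\beta^{(k)}$ with $k\le0$ be new independent Brownian motions. Then $\widetilde\beta$ has the same law as $\beta$. Let $\widetilde\psi$ and $\widetilde\cl^{(n)}$ be the associated objects. For a nonzero $\vp\ge0$ in $C^\infty_c(0,T)$, define
$$Y_n:=\int\vp\,\cm(\ct^{(n)},\widetilde\psi^{(n)})_0\,dt=\sum_k\int\vp\,\ct^{(n)}_k\,\overline{\widetilde\psi^{(n)}_k}\,dt .$$
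By \eqref{mean}, $|Y_n|\lesssim\|\widetilde\cl^{(n)}\|_{E\to E}\|\ct^{(n)}\|_E$. If item $(i)$ were false, a subsequence of $(Y_n)$ would thus be tight. As $Y_n$ is a polynomial of degree three in the noise, it suffices to prove that $|\E[Y_n\psi_1(1)]|\to\infty$.

The terms with $k\le0$ do not contribute to this expectation. For $k\ge1$, Wick's formula shows that $\E[\psi_{k+j}(r)\overline{\psi_j(r)}\,\overline{\widetilde\psi_k(t)}\psi_1(1)]$ vanishes unless $j=1$. For $0\le r\le t\le1$,
$$\E\big[\overline{\psi_1(r)}\psi_1(1)\big]=r,\qquad\E\big[\psi_{k+1}(r)\overline{\widetilde\psi_k(t)}\big]=\frac{1-e^{-\imath(2k+1)r}}{\imath(2k+1)} .$$
Therefore
$$\E[Y_n\psi_1(1)]=\sum_{k=1}^{2^n-2}\frac1{2k+1}\int\vp(t)\int_0^tr\big(e^{-\imath r}-e^{2\imath kr}\big)\,dr\,dt .$$
The integrals containing $e^{2\imath kr}$ are $O(1/k)$, so their total contribution is bounded. The number $\int\vp(t)\int_0^tre^{-\imath r}dr\,dt$ has positive real part. Hence $|\E[Y_n\psi_1(1)]|\gtrsim n$ for large $n$.

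\subsection{Proof of item $(ii)$}
Let $z\in E$ be as in the statement. Choose $\vp\in C_c^\infty(0,T)$ such that
$$J:=\int\vp(t)\int_0^tr\,\overline{z_0(r)}\,dr\,dt\ne0 .$$
Set $Y_n:=\int\vp\,\cm(\crr^{(n)}z,\psi^{(n)})_0\,dt$. This is a polynomial of degree two in the noise, and \eqref{mean} gives $|Y_n|\lesssim\|\cl^{(n)}\|_{E\to E}\|\crr^{(n)}\|_{E\to E}\|z\|_E$. By independence of the modes,
$$\E Y_n=-\imath\sum_{\jb k\le2^n}\int\vp(t)\int_0^t\overline{z_0(r)}\;\E\big[\psi_k(r)\overline{\psi_k(t)}\big]\,dr\,dt .$$
By \eqref{noise} and Plancherel's identity, uniformly in $0\le r\le t\le1$,
$$\Big||k|^{2\ga}\,\E\big[\psi_k(r)\overline{\psi_k(t)}\big]-r\Big|\lesssim\int\jb\xi^{-2}\,\Big||1-\xi/k^2|^{-\ga}-1\Big|\,d\xi\longrightarrow0\qquad\text{as }|k|\to\infty .$$
Indeed, dominated convergence applies on $|\xi|\le k^2/2$, and the rest of the integral is $O(k^{-2})$. Since $\ga\le\frac12$, the sum $S_n:=\sum_{\jb k\le2^n}\jb k^{-2\ga}$ tends to infinity. It follows that $\E Y_n/S_n\to-\imath J\neq0$, so no subsequence of $(Y_n)$ is tight.

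\subsection{Proof of item $(iii)$}
This case is classical. The bound \eqref{var} holds for all $\ga<1$ and gives $\E\|\psi_m\|_{\ch^b}^2\lesssim\jb m^{4b-4H}$, which is summable. Hence $\psi^{(n)}$ converges in $Z^{0,b}$. By \eqref{duh} and \eqref{L4},
$$\|\ci\cm(f,g)\|_b\lesssim\|\cm(f,g)\|_0\lesssim\|f\|_b\|g\|_b .$$
The same bound holds for $\cm^\sharp$, as one sees by taking absolute values of the Fourier transforms. All the assertions follow. \qed

\end{document}
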